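# Sharp dimension bounds for mean wiggly sets of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graczyk, Jones and Mihalache proved that a continuum whose β-numbers have quadratic mean at least $b$ has dimension at least $1+cb^2$. We prove such a theorem in every dimension $d$ and codimension, with the optimal dependence on $b$. The gain in dimension is of order $b^2$ for $d=1$, of order $b^2/\log^2(1/b)$ for $d=2$, and of order $b^d$ for $d\ge3$. For uniformly wiggly surfaces the optimal gain is $b^2/\log(1/b)$. Topological nondegeneracy is needed only near the scales counted in the mean.

## 1. Introduction

Fix integers $1\le d<n$. Balls are closed. For a compact $K\subset\mathbb R^n$ and $x\in K$, put
$$\beta(x,r)=\inf_T\ \sup_{z\in K\cap B(x,r)}\operatorname{dist}(z,T)/r,$$
where $T$ ranges over affine $d$-planes.

### Previous results

For $d=1$, Bishop and Jones [BJ] proved that a planar continuum with $\beta\ge b$ at all points and small scales has $\dim_HK\ge1+cb^2$. Azzam [A] proved a version in metric spaces. Graczyk, Jones and Mihalache [GJM, Theorem 1] obtained the same bound for continua in $\mathbb R^n$ assuming only
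$$\liminf_{r\to0}\frac1{|\log r|}\int_r^1\beta(x,t)^2\,\frac{dt}t\ge b^2\qquad(x\in K\setminus E),\tag{1}$$
where $\mathcal H^1(E)<\infty$ and $\mathcal H^1(K\setminus E)>0$. They proposed $d\ge2$ as a direction for generalization.

For $d\ge2$, the results I know assume both non-flatness and nondegeneracy at every point and small scale.

- David [D] proved $\dim_HK>d$ under a quantitative topological condition.
- Villa [V] weakened that condition and obtained $d+cb^2$ when $b$ bounds from below the $L^p$ content β-numbers of Azzam and Schul. Here $p<2d/(d-2)$.
- Dąbrowski and Villa [DV] proved the same for sets with plenty of big projections. For the numbers $\beta$ above they state $d+cb^{2(d+1)}$.

On such sets the $L^p$ number of a doubled ball is at least $c\beta^{1+d/p}$. Optimizing $p$ therefore gives $d+c_qb^q$ for every $q>d$, but not the endpoint.

### New results

Fix $\eta\in(0,1)$. Call a ball $B(x,r)$ with $x\in K$ **thick** if there is no continuous $f:K\cap B(x,r)\to\mathbb R^n$ with $|f(z)-z|\le\eta r$ whose image lies in a finite union of $(d-1)$-planes. This is a lower bound on Alexandrov width.

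For $d=1$ and $\eta=1/3$, every small ball centred on a nontrivial continuum is thick. The stability under deformations assumed in [D, V] also implies thickness, since such an $f$ can be made Lipschitz, extended, and cut off near the boundary sphere.

Given $\theta\in(0,1)$, put $\beta_*(x,r)=\beta(x,r)$ if all balls $B(y,s)$ with
$$y\in K\cap B(x,4r),\qquad \theta\beta(x,r)\,r\le s\le r$$
are thick, and $\beta_*(x,r)=0$ otherwise. So $\beta_*=\beta$ at small scales for the sets just mentioned. Define
$$M_q(x)=\liminf_{j\to\infty}\frac1j\sum_{i=1}^j\beta_*(x,2^{-i})^q,\qquad
\omega(b)=\begin{cases}b^2,&d=1,\\ b^2/\log^2(2/b),&d=2,\\ b^d,&d\ge3.\end{cases}$$

**Theorem 1.** There are $\theta,c>0$, depending only on $n$ and $\eta$, with the following property. Let $K\subset\mathbb R^n$ be compact, let $B_0=B(x_0,r_0)$ be thick, and let $E$ be any set with Hausdorff content $\mathcal H^d_\infty(E\cap2B_0)\le cr_0^d$. Put $W=(K\cap2B_0)\setminus E$, and let $0<b\le1$.

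(a) If $M_2\ge b^2$ on $W$, then $\dim_HW\ge d+c\,\omega(b)$.

(b) If $d=2$ and $M_1\ge b$ on $W$, then $\dim_HW\ge2+cb^2/\log(2/b)$.

(c) If $M_2>0$ on $W$, then $\dim_HW>d$.

With $\limsup$ in the definition of $M_q$, the same statements hold for packing dimension.

**Theorem 2 (sharpness).** For each $d$ there are $\eta,C>0$ such that, for all small $b$, there are compact sets $K\subset\mathbb R^{d+1}\subset\mathbb R^n$ of the following kinds. In each, every ball of radius at most $1$ centred on $K$ is thick.

(i) A set with $\beta(x,r)\ge b$ for all $x\in K$ and $r\le1$. Its dimension is at most $d+C\omega(b)$ if $d\ne2$, and at most $2+Cb^2/\log(2/b)$ if $d=2$.

(ii) For $d=2$, a set with $M_2\ge b^2$ everywhere and $\dim_HK\le2+C\omega(b)$.

Theorem 1 covers the exceptional sets of [GJM]. Suppose $E$ is Borel, $\mathcal H^d(E)<\infty$, $\mathcal H^d(K\setminus E)>0$, and $M_2>0$ on $K\setminus E$. Choose $x_0\in K\setminus E$ where $E$ has density zero [M, Theorem 6.2]. Any sufficiently small $r_0$ with $\beta_*(x_0,r_0)>0$ gives an admissible $B_0$.

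For a continuum, (1) implies $M_2\ge b^2/4$, and $E$ may be shrunk to the Borel set where (1) fails. So the case $d=1$ gives the bound of [GJM], and it also allows exceptional sets of infinite length.

The main new points are the mean theorem for $d\ge2$ and the optimal dependence on $b$, which is new even for uniformly wiggly sets. In addition, no topological hypothesis is made away from the counted scales. Our constants depend on $n$, whereas [GJM] state theirs as universal. We do not treat the projection hypothesis of [DV].

### Method

We bound $\beta$ by the measure of the $(n-d)$-planes that meet $K$ in two separated points. These double intersections then provide room to spread out a Frostman measure.

The use of Crofton's formula to control β-numbers of curves appears in [BP, Chapter 10], and the reduction of affine approximation to lines in [O]. The form of our Frostman estimate comes from [GJM].

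In Sections 2–4, constants $c,C$ depend only on $n$ and $\eta$ unless indicated.

## 2. Slices and sheets

A **slice** is an affine $(n-d)$-plane. Let $\lambda$ be the standard isometry-invariant measure on slices. The $\lambda$-measure of the slices meeting a Borel set $X$ is the average measure of its projections to $d$-planes. In particular it is at most $C\mathcal H^d(X)$.

We also need some special slices. Take a set $S$ of $d$ coordinates and an index $i\notin S$. For a line $L\subset\mathbb R^S$ with arclength coordinate $s$, consider
$$\{z:\ z_S\in L,\ z_i=p+q\,s(z_S)\}.$$
Give these slices the measure $(1+q^2)^{-2}\,dp\,dq\,dL$, where $dL$ is the invariant measure on lines (a point mass if $d=1$).

Let $\Lambda$ be the sum of $\lambda$ and these finitely many measures. It is translation invariant and homogeneous of degree $d$, and
$$\Lambda\{V:V\cap B(x,r)\ne\emptyset\}\le Cr^d.\tag{2}$$
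For $0<\delta<1$ define
$$\gamma_\delta(x,r)=r^{-d}\,\Lambda\{V:\operatorname{diam}(K\cap V\cap B(x,4r))\ge\delta r\}.$$

The first lemma is a classical grid argument going back to Federer.

**Lemma 3.** If $B(x,r)$ is thick, the slices meeting $X=K\cap B(x,r)$ have $\lambda$-measure at least $cr^d$.

*Proof.* Let $s=\eta r/\sqrt n$. By averaging, it suffices to show that in every orthonormal frame the projections of $X$ to the coordinate $d$-planes have total measure at least $s^d$.

Suppose not. After a random translation, with positive probability all these projections miss $s\mathbb Z^d$. Fix such a translation. By compactness there is $\tau\in(0,s/2)$ such that each point of $X$ has at most $d-1$ coordinates within $\tau$ of $s\mathbb Z$.

Let $h$ be continuous, nondecreasing, and equal to $(k+\frac12)s$ on $[ks+\tau,(k+1)s-\tau]$ for each $k\in\mathbb Z$. Applying $h$ to each coordinate moves points by at most $\eta r$ and maps $X$ into finitely many $(d-1)$-planes. This contradicts thickness. ∎

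Given an orthogonal splitting $\mathbb R^n=\mathbb R^d\times\mathbb R^{n-d}$, write $z=(u,t)$ and call $t$ vertical. We identify an affine map $\mathbb R^d\to\mathbb R^{n-d}$ with its graph. Its slope is the norm of its derivative.

Let $P\subset\mathbb R^d$ be a closed cube with centre $c_P$ and side $\ell_P$. A compact $X\subset P\times\mathbb R^{n-d}$ is a **sheet over $P$** if the map $u$, restricted to the part of $X$ over $\partial P$, has no continuous extension $X\to\partial P$. Put $\rho=\eta/(2\sqrt d\,(n+3))$.

**Lemma 4.** (a) Suppose $B(x,r)$ is thick and $K\cap B(x,r)$ lies within vertical distance $\eta r/2$ of an affine map $T$ of slope at most $n+2$. Then $K\cap B(x,r)$ contains a sheet over a cube of side $\rho r$.

(b) A sheet $X$ over $P$ projects onto $P$. It meets every slice $\{u=w+Mt\}$ with $|w-c_P|+\|M\|\max_X|t|<\ell_P/4$.

*Proof.* (a) Tile $\mathbb R^d$ by cubes of side $\rho r$. If the part of $K\cap B(x,r)$ over each cube fails to be a sheet, the extensions glue to a map $g$ into the $(d-1)$-skeleton. The map $(g,T\circ g)$ moves points by at most $\eta r/2+(n+3)\sqrt d\,\rho r=\eta r$, contradicting thickness.

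(b) If $u(X)$ missed an interior point of $P$, radial projection from that point would give a forbidden extension. Hence $u(X)=P$.

Let $\zeta:P\to[0,1]$ be continuous, equal to $0$ on $\partial P$ and to $1$ on $B(c_P,\ell_P/4)$. If $X$ misses the slice, then the map $u-\zeta(u)(w-c_P+Mt)$ omits $c_P$ on $X$. Radial projection again gives a contradiction. ∎

## 3. Non-flatness forces double intersections

We begin with a qualitative statement.

**Lemma 5.** For every $\varepsilon>0$, all sufficiently small $\delta>0$ have the following property. Suppose $x\in K$, $\gamma_\delta(x,r)\le\delta$, and $B(y,s)$ is thick whenever $y\in K\cap B(x,3r)$ and $\delta r\le s\le r$. Then $K\cap B(x,2r)$ lies within $\varepsilon r$ of a $d$-plane.

*Proof.* Decreasing $\delta$ strengthens the hypotheses. So if the lemma fails, there are counterexamples $K_k$ with $x=0$, $r=1$ and $\delta=1/k$. Pass to a subsequence along which $K_k\cap B(0,4)$ converges in the Hausdorff metric. Let $F$ be the part of the limit in $\{|z|<3\}$. It suffices to show that $F$ lies in a $d$-plane.

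*Step 1: size.* Let $y\in F$, and choose $y_k\in K_k$ tending to $y$. For $s\le1$ and large $k$, the slices meeting $K_k\cap B(y_k,s/2)$ have $\lambda$-measure at least $cs^d$. Taking the upper limit of these sets of slices gives
$$\lambda\{V:V\cap F\cap B(y,s)\ne\emptyset\}\ge cs^d\qquad(s<\min(1,3-|y|)).\tag{3}$$

Now take $J$ points of $F$ that are $2s$-separated. For large $k$ the corresponding sets of slices for $K_k$ have pairwise intersections of measure at most $1/k$. By (2), $Jcs^d\le C$. Hence $\mathcal H^d(F)<\infty$.

*Step 2: tangents.* Let $Z$ be the rectifiable part of $F$. By the Besicovitch–Federer theorem [M, Chapter 18], $\lambda$-almost every slice misses $F\setminus Z$. By (3), $Z$ has positive measure in every ball centred on $F$.

At almost every $z\in Z$, the set $F$ has an approximate tangent plane $T_z$, regarded as an affine plane through $z$. The lower mass bound implied by (3) makes it a true tangent: $F\cap B(z,s)$ lies within $o(s)$ of $T_z$. Discard the other points of $Z$.

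*Step 3: for distinct $z,z'\in Z$, either $z'\in T_z$ or $z\in T_{z'}$.* Otherwise a generic slice $V_0$ through $z$ and $z'$ is transverse to both planes.

Fix a small $s$. For large $k$, Lemma 4(a) gives a sheet in $K_k$ over a cube of side $\rho s$ in $T_z$. This sheet lies within $2s$ of $z$ and within $o(s)$ of $T_z$. There is a similar sheet near $z'$.

Choose a slice $V_k$ through the centres of the two cubes and within $O(s)$ of $V_0$. It is transverse to both planes, uniformly in $s$ and $k$. If $s$ is small, Lemma 4(b) shows that all slices within a fixed small multiple of $s$ from $V_k$ meet both sheets. Their measure is bounded below independently of $k$. This contradicts $\gamma_{1/k}(0,1)\le1/k$.

*Step 4.* For a fixed $d$-plane $T$, we have $T_{z'}=T$ at every density point $z'$ of $Z\cap T$. By Step 3 and Fubini's theorem, $T_z=T_{z'}$ for almost every pair $(z,z')$. So almost all of $Z$ lies in one plane. By Step 2, so does $F$. ∎

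The next lemma is the quantitative step. Here the splitting of $\mathbb R^n$ is given by a set of $d$ standard coordinates.

**Lemma 6.** To each sheet $X$ over a cube one can assign an affine map $A_X:\mathbb R^d\to\mathbb R^{n-d}$ with the following properties. Let $X,X'\subset K\cap B(y,2r)$ be sheets over cubes of side at least $\rho r$, and let $D=u(B(y,2r))$.

(a) If $X$ lies within vertical distance $h$ of an affine map $T$, then $|A_X-T|\le Ch$ on $D$.

(b) If $\delta\le\rho/100$, then $|A_X-A_{X'}|\le Cr\sqrt{\gamma_\delta(y,r)}$ on $D$.

The constant $C$ does not depend on $\delta$.

*Proof.* Take $r=1$ and treat each vertical coordinate separately. Let $Y\subset P\times\mathbb R$ be the projection of $X$ that keeps $u$ and this coordinate. It is a sheet, since an extension for $Y$ would give one for $X$. Primes denote the corresponding objects for $X'$.

*Step 1: $Y$ separates the two ends of $\Omega=\operatorname{int}P\times\mathbb R$.* Let $Y\subset P\times[-H,H]$. Suppose a path in $\Omega\setminus Y$ goes from below this box to above it. Subdivide the box finely, and let $U$ be the union of the closed cells that miss the path. Then $U$ contains $Y$ and $U_0=\partial P\times[-H,H]$, and $\Omega\setminus U$ is connected.

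Alexander duality in $\Omega\cong\mathbb R^{d+1}$ gives, with any coefficients,
$$H^q(U,U_0)=H^q_c(U\cap\Omega)\cong\widetilde H_{d-q}(\Omega\setminus U)=0\qquad(q\ge d).$$
For $d\ge2$, the obstructions to extending $u:U_0\to\partial P$ over $U$ lie in $H^q(U,U_0;\pi_{q-1}(S^{d-1}))$, so they all vanish. For $d=1$, the extension exists because $H^1(U,U_0)=0$. This is impossible, since $Y$ is a sheet.

Let $\chi$ be the indicator of the component of $\Omega\setminus Y$ containing the lower end. A segment in $\Omega$ on which $\chi$ is not constant meets $Y$. Define a height function
$$f(u)=\int_{\mathbb R}\big(\chi(u,t)-\mathbf 1_{t<0}\big)\,dt\qquad(u\in\operatorname{int}P).$$

*Step 2: definition of $A_X$.* Let $\varphi\ge0$ be a fixed smooth bump, rescaled to have integral $1$ and support in $B_P=B(c_P,\ell_P/4)$. The chosen coordinate of $A_X$ is Sobolev's averaged Taylor polynomial
$$A(u)=\int f(w)\big[(d+1)\varphi(w)+(w-u)\cdot\nabla\varphi(w)\big]\,dw.$$
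In polar coordinates about $u$,
$$A(u)=\int_{S^{d-1}}\int_0^\infty f(u+se)\,\frac1s\,\partial_s\big(s^{d+1}\varphi(u+se)\big)\,ds\,de.\tag{4}$$

If $f(u+se)$ is replaced by $p+qs$, the inner integral becomes $p\int_0^\infty s^{d-1}\varphi(u+se)\,ds$. These weights integrate to $1$ over the sphere. So the formula reproduces affine functions. Under the hypothesis of (a), $f$ is within $h$ of the corresponding coordinate of $T$. This proves (a).

*Step 3: one vertical plane.* Put $\rho_1=\rho/100$. For a line $L\subset\mathbb R^d$, consider the affine functions $p+qs$ on $L$ whose graphs meet the projection of $K\cap B(y,2)$ at two points with horizontal distance at least $\rho_1$. Let $\Gamma(L)$ be their $dp\,dq$-measure. These functions have $|q|\le4/\rho_1$, so
$$\int\Gamma(L)\,dL\le C\gamma_\delta(y,1).\tag{5}$$

We claim that if $L$ meets both $B_P$ and $B_{P'}$, there is an affine function $\alpha_L$ on $L$ with
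$$|f-\alpha_L|\le C\sqrt{\Gamma(L)}\ \text{ on }L\cap\operatorname{int}P,\qquad |f'-\alpha_L|\le C\sqrt{\Gamma(L)}\ \text{ on }L\cap\operatorname{int}P'.\tag{6}$$

Identify $L$ with $\mathbb R$. Both chords have length at least $50\rho_1$. A *piece* is a closed interval $I$ of length $\rho_1$ in one of the chords, together with the corresponding sheet.

The sheet separates the ends of the strip $I\times\mathbb R$, so it contains a continuum in the strip joining the two boundary lines. Let $\alpha_I$ be the affine function through a point of this continuum on each boundary line. By connectedness, any line meeting the graph of $\alpha_I$ over $I$ meets the sheet over $I$.

Let $I,J$ be pieces at distance at least $\rho_1$, with $I$ belonging to $Y$, say. For $v\in J$ and $q\in\mathbb R$, consider
$$l_{v,q}(s)=\alpha_J(s)+q(s-v).$$
Each of these lines meets the sheet of $J$ over $J$. The parametrization by $(v,q)$ is injective for $q\ne0$ and has Jacobian $|q|$.

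Given $s_1\in I$, choose $s_2\in I$ with $|s_1-s_2|\ge\rho_1/2$, and put $g=f-\alpha_J$. Since $s_1-v$ and $s_2-v$ have the same sign,
$$\left|\int\big[\chi(s_1,l_{v,q}(s_1))-\chi(s_2,l_{v,q}(s_2))\big]\,dq\right|=|\Delta(v)|,\qquad \Delta(v)=\frac{g(s_1)}{s_1-v}-\frac{g(s_2)}{s_2-v}.$$
So $l_{v,q}$ meets $Y$ over $I$ for a set of $q$ of measure at least $|\Delta(v)|$. The integral of $|q|$ over such a set is at least $\Delta(v)^2/4$. Hence $\int_J\Delta^2\le4\Gamma(L)$.

The function $(s_1-v)(s_2-v)\Delta(v)$ is affine in $v$, and its value at $v=s_1$ is $g(s_1)(s_2-s_1)$. Equivalence of norms on affine functions gives
$$|f-\alpha_J|\le C\sqrt{\Gamma(L)}\quad\text{on }I.\tag{7}$$

The same argument applies with $\chi$ replaced by the indicator of $\{t<\alpha_I(s)\}$. It gives $|\alpha_I-\alpha_J|\le C\sqrt{\Gamma(L)}$ on $I$, and hence on $L\cap D$. Any two pieces are at distance at least $\rho_1$ from some third piece, so this bound holds for all pairs. Together with (7), this proves (6) with $\alpha_L$ equal to any $\alpha_I$.

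*Step 4.* Let $u\in B_{P'}$. Only lines $L=u+\mathbb Re$ meeting $B_P$ contribute to (4). Using (6), replace $f$ by $\alpha_L$ there, and then $\alpha_L(u)$ by $f'(u)$. This gives
$$|A(u)-f'(u)|\le C\int_{S^{d-1}}\sqrt{\Gamma(u+\mathbb Re)}\,de.$$
By Cauchy–Schwarz and (5), $\|A-f'\|_{L^1(B_{P'})}\le C\sqrt{\gamma_\delta(y,1)}$.

The case $X=X'$ gives the same bound for $A'-f'$. Since $A-A'$ is affine, (b) follows. ∎

**Proposition 7.** There are $\delta,\theta\in(0,1)$ and $C$, depending only on $n$ and $\eta$, with the following property. If $\beta=\beta_*(x,r)>0$, then some $y\in K\cap B(x,r)$ satisfies
$$\beta\le C\sum_{0\le k\le\log_2(C/\beta)}2^{-k}\sqrt{\gamma_\delta(y,2^{-k}r)}.$$

*Proof.* Take $r=1$. Fix $\varepsilon$ small in terms of $n$ and $\eta$, and then $\delta\le\min(\varepsilon,\rho/100)$ as in Lemma 5. Write $\gamma=\gamma_\delta$.

Suppose that $N\ge1$ and that all $B(y,s)$ with $y\in K\cap B(x,4)$ and $\delta2^{-N}\le s\le1$ are thick. We show that for some $y\in K\cap B(x,1)$,
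$$\beta\le C_1\Sigma(y),\qquad\text{where}\quad \Sigma(y)=2^{-N}+\sum_{k=0}^N2^{-k}\sqrt{\gamma(y,2^{-k})}\tag{8}$$
and $C_1\ge1$ is independent of $N$. The proposition follows by taking the least $N$ with $C_12^{-N}\le\beta/2$, and $\theta=\delta/(4C_1)$.

If $\gamma(x,1)>\delta$, take $y=x$. Otherwise Lemma 5 gives a plane $T_{-1}$ such that $K\cap B(x,2)$ lies within $\varepsilon$ of $T_{-1}$. Choosing a maximal minor, write $T_{-1}$ as a graph of slope at most $n$ over a coordinate $d$-plane. Keep this splitting. Lemma 4 gives a sheet $X_{-1}\subset K\cap B(x,1)$ over a cube of side $\rho$. Put $A_{-1}=A_{X_{-1}}$.

Let $y$ be a point of $K\cap B(x,1)$ farthest from the plane $A_{-1}$, and put $\gamma_k=\gamma(y,2^{-k})$. Let $m$ be the least $k\in[0,N)$ with $\sum_{i=0}^k\sqrt{\gamma_i}>\delta$, or $m=N$ if there is none. In both cases
$$2^{-m}\le\Sigma(y)/\delta.\tag{9}$$

For $0\le k<m$, Lemma 5 gives a plane $T_k$ such that $K\cap B(y,2^{1-k})$ lies within $\varepsilon2^{-k}$ of $T_k$. We show inductively that $T_k$ is a graph of slope at most $n+1$, and that $K\cap B(y,2^{-k})$ contains a sheet $X_k$ over a cube of side $\rho2^{-k}$.

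The sheet $X_{k-1}\subset B(y,2^{1-k})$ projects onto a cube of side at least $\rho2^{-k}$. It lies within $2\varepsilon2^{-k}$ of both $T_{k-1}$ and $T_k$. So these planes make an angle at most $C\varepsilon$, and $T_k$ has slope at most $n+2$. Lemma 4 now gives $X_k$.

Put $A_k=A_{X_k}$. By Lemma 6, on $B(u(y),2^{1-k})$,
$$|A_k-A_{k-1}|\le C2^{-k}\sqrt{\gamma_k},\qquad |A_k-T_k|\le C\varepsilon2^{-k}.\tag{10}$$
Likewise $|A_{-1}-T_{-1}|\le C\varepsilon$ on $B(u(y),2)$. These constants do not depend on $\varepsilon$ or $\delta$. Hence
$$\|\nabla T_k-\nabla T_{-1}\|\le C\varepsilon+C\sum_{i=0}^k\sqrt{\gamma_i}\le C(\varepsilon+\delta)\le1,$$
which completes the induction.

Finally, $y$ is within vertical distance $C2^{-m}$ of $T_{m-1}$, and hence of $A_{m-1}$. Summing (10) gives
$$\beta\le\operatorname{dist}(y,A_{-1})\le C2^{-m}+C\sum_{0\le k<m}2^{-k}\sqrt{\gamma_k}.$$
With (9), this proves (8). ∎

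## 4. Proof of Theorem 1

Fix $\delta$ and $\theta$ as in Proposition 7. Let $\mathcal D_j$ be the family of half-open dyadic cubes of side $2^{-j}$ in $\mathbb R^n$. No constant below depends on $b$.

### 4.1. An increasing sequence of measures

For each slice $V$, choose nested maximal $2^{-j}$-separated sets $\mathcal N_j(V)\subset K\cap V$, for $j\in\mathbb Z$. Always adding the lexicographically least admissible point makes this choice Borel in $V$. Define measures on $K$ by
$$m_j(U)=\int\#(\mathcal N_j(V)\cap U)\,d\Lambda(V).$$
Then $m_j\le m_{j+1}$, and (2) gives
$$m_j(B(x,M2^{-j}))\le C_M2^{-jd}.\tag{11}$$

Fix an integer $p$ with $2^{-p}\le\delta/20$, and put $G_i=m_{i+p}-m_{i-p}$. For $R\in\mathcal D_i$, let $t_R=2^{id}G_i(R)$. By (11), $t_R\le C_2$.

Suppose $V$ is counted in $\gamma_\delta(y,2^{-i})$. Then $\mathcal N_{i+p}(V)$ has two points in $B(y,5\cdot2^{-i})$, and at most one of them belongs to $\mathcal N_{i-p}(V)$. Hence some $R\in\mathcal D_i$ meeting this ball has $t_R\ge c\gamma_\delta(y,2^{-i})$.

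For $Q\in\mathcal D_j$ let $\beta_Q=\sup_{x\in K\cap Q}\beta_*(x,2^{-j})$, with $\sup\emptyset=0$. If $\beta_Q>0$, Proposition 7 gives cubes $R(Q,k)\in\mathcal D_{j+k}$, $k\ge0$, within distance $6\cdot2^{-j}$ of $Q$, such that
$$\beta_Q\le C_3\sum_{0\le k\le\log_2(C_3/\beta_Q)}2^{-k}\sqrt{t_k},\qquad t_k=t_{R(Q,k)}.\tag{12}$$

### 4.2. Sharing the increments

We will choose functions $w_k:[0,C_2]\to[0,\infty)$ with
$$\sup_t\sum_kw_k(t)\le2,\qquad\sum_k\sup_t\,t\,w_k(t)\le2C_2.\tag{13}$$
For $Q\in\mathcal D_j$ define
$$\sigma_Q=\sum_kw_k(t_k)\,G_{j+k}|_{R(Q,k)},\qquad a_Q=2^{jd}\sigma_Q(\mathbb R^n)=\sum_kw_k(t_k)2^{-kd}t_k.$$
If $\beta_Q=0$, put $\sigma_Q=0$ and $a_Q=0$. Always $a_Q\le2C_2$.

For each part of the theorem we arrange that $a_Q\ge c\,\Phi(\beta_Q)$ for a nondecreasing function $\Phi$. Put $N=\lceil\log_2(2C_3/b)\rceil$.

**(a)** Let $Z=\sum_{k=0}^N2^{k(d-2)/2}$. Take $w_k=2^{k(d-2)/2}/Z$ for $k\le N$, and $w_k=0$ otherwise. If $\beta_Q\ge b/2$, Cauchy–Schwarz in (12) gives $\beta_Q^2\le C_3^2Z^2a_Q$. Since $Z^{-2}\ge c\,\omega(b)/b^2$, we may take
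$$\Phi(\beta)=\omega(b)\,b^{-2}\beta^2\,\mathbf 1_{\beta\ge b/2}.$$

**(b)** Here $d=2$. Let $\tau=b/(4C_3(N+1))$. Take $w_k(t)=\tau2^k/\sqrt t$ if $\sqrt t\ge\tau2^k$, and $w_k(t)=0$ otherwise. Both bounds in (13) follow by summing a geometric series.

If $\beta_Q\ge b/2$, the terms with $2^{-k}\sqrt{t_k}<\tau$ contribute at most $\beta_Q/2$ to the right side of (12). Thus
$$a_Q=\tau\sum_{k:\ 2^{-k}\sqrt{t_k}\ge\tau}2^{-k}\sqrt{t_k}\ \ge\ \frac{\tau\beta_Q}{2C_3},$$
and we may take $\Phi(\beta)=b\beta\,\mathbf 1_{\beta\ge b/2}/\log(2/b)$.

**(c)** Take $w_k=2^{-k}$. Cauchy–Schwarz in (12) gives $\beta_Q^2\le C\beta_Q^{-d}a_Q$, so we may take $\Phi(\beta)=\beta^{d+2}$.

For a starting generation $j_0$, chosen below, and $j\ge j_0$, put
$$\nu_j=m_{j_0}+\sum_{j_0\le l<j}\ \sum_{Q\in\mathcal D_l}\sigma_Q.$$
We claim that
$$\nu_j(B(x,M2^{-j}))\le C_M2^{-jd}.\tag{14}$$

Split the terms of the $\sigma_Q$ according to the generation $i=l+k$ of $R(Q,k)$. For given $R$ and $k$, only boundedly many $Q$ have $R(Q,k)=R$. By the first bound in (13), the terms with $i<j$ sum to at most $C\sum_{j_0\le i<j}G_i\le Cm_{j+p}$. These terms and $m_{j_0}$ are controlled by (11).

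For each $l<j$, only $C_M$ of the measures $\sigma_Q$ with $Q\in\mathcal D_l$ charge the ball. By the second bound in (13), the terms with $i\ge j$ contribute at most
$$C_M\sum_{i\ge j}2^{-id}\sum_{l<j}\sup_t\,t\,w_{i-l}(t)\le C_M2^{-jd}.$$
This proves (14).

### 4.3. The Frostman measure

For $Q\in\mathcal D_j$ let $\phi_Q=(1-2^j\operatorname{dist}(\cdot,Q))_+$, and set
$$g_j=\sum_{Q\in\mathcal D_j}a_Q\phi_Q,\qquad J_j=\sum_{j_0\le l<j}g_l.$$
Then $0\le g_j\le C$, and $J_j$ is $C2^j$-Lipschitz.

Let $\mu_{j_0}$ be the restriction of $m_{j_0}$ to $B(x_0,r_0+2^{-j_0})$. By Lemma 3, its mass is at least $cr_0^d$. For a small constant $\kappa\in(0,1]$, define
$$\mu_{j+1}=(1-\kappa g_j)\mu_j+\sum_{Q\in\mathcal D_j}s_Q\sigma_Q,\qquad s_Q=\kappa2^{jd}\int\phi_Q\,d\mu_j.$$
If $\kappa$ is small, these are positive measures on $K$.

The measures $\kappa a_Q\phi_Q\mu_j$ and $s_Q\sigma_Q$ have equal mass. So step $j$ preserves the total mass and moves it a distance at most $C2^{-j}$. Consequently $\mu_j$ converges weakly to a measure $\mu$, and the total displacement from $\mu_j$ to $\mu$ is at most $C_42^{-j}$.

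Choose $j_0$ least with $(C_4+1)2^{-j_0}\le r_0$. Then $\mu$ is supported on $K\cap2B_0$, and its mass is comparable to $r_0^d$.

We claim that $\mu_j\le e^{-\kappa J_j}\nu_j$. This is clear for $j=j_0$. Assume it for $j$. By (14) and the bounds on $g_j$ and $J_j$,
$$s_Q\le C\kappa\,e^{-\kappa J_{j+1}(z)}\qquad(z\in\operatorname{spt}\sigma_Q),$$
with $C$ independent of $\kappa$. Choose $\kappa\le1/C$. Since $1-\kappa g_j\le e^{-\kappa g_j}$, the claim follows for $j+1$.

The claim, (14) and the displacement bound give
$$\mu(B(x,2^{-j}))\le C2^{-jd}e^{-\kappa J_j(x)}\qquad(x\in\mathbb R^n,\ j\ge j_0).$$
In particular, $\mu(B(x,r))\le Cr^d$ for all $x$ and $r$. For $x\in K$ we obtain
$$\mu(B(x,2^{-j}))\le C2^{-jd}\exp\Big(-c\sum_{j_0\le l<j}\Phi\big(\beta_*(x,2^{-l})\big)\Big).\tag{15}$$

### 4.4. Conclusion

The outer $\mu$-measure of $E$ is at most $C\mathcal H^d_\infty(E\cap2B_0)$. This is less than the mass of $\mu$ if the constant $c$ in Theorem 1 is small. So $W$ contains a Borel set of positive $\mu$-measure.

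At each $x\in W$, consider the lower limit of the averages of $\Phi(\beta_*(x,2^{-l}))$.

- In (a) it is at least $\frac34\omega(b)$.
- In (b) it is at least $\frac12b^2/\log(2/b)$.
- In (c) it is positive, by Jensen's inequality.

By (15), the lower local dimension of $\mu$ at $x$ exceeds $d$ by at least a constant times this quantity. In (c), pass to a subset of positive measure on which the excess is bounded below. The mass distribution principle [F, Proposition 2.3] gives the three conclusions.

With upper limits, (15) bounds the upper local dimension from below, and the same proposition gives packing dimension. ∎

## 5. Proof of Theorem 2

We build a graph with a spike in every dyadic cube. Where it becomes steep, we replace it by a cage made of small copies of the whole set. Constants now depend only on $d$.

### 5.1. The graph

Let $\varepsilon=2^{-N}$, with $N$ a large multiple of $4$. Choose $a_0,\dots,a_N$ and $\xi$ as follows, with unlisted coefficients equal to zero.

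- For $d=1$: $a_0=\varepsilon$ and $\xi=\varepsilon^2$.
- For $d=2$: every $a_k=\varepsilon/(N+1)$, and $\xi=\varepsilon^2/N$.
- For $d\ge3$: $a_N=\varepsilon$ and $\xi=\varepsilon^d$.

Then $\sum a_k=\varepsilon$, $a_k\le2^{-k}$, and $\sum a_k^22^{-k(d-2)}\le\xi$.

Fix a smooth $\varphi:\mathbb R^d\to[0,1]$ supported in $B(0,1/8)$, with $\varphi(0)=1$. For closed dyadic cubes $Q\subset[0,1]^d$ put
$$\psi_Q(u)=\ell_Q\sum_{k=0}^Na_k\,\varphi\big(2^k(u-c_Q)/\ell_Q\big),\qquad F=\sum_Q\pm\psi_Q.$$
The signs will be chosen later, and no estimate depends on them. We have $|F|\le2\varepsilon$.

Let $h_j$ collect the terms of $F$ with $2^{-k}\ell_Q=2^{-j}$. Their centres are distinct points of $2^{-j-1}\mathbb Z^d$, so their supports are disjoint. Hence
$$|h_j|\le2^{-j},\quad|\nabla h_j|\le C,\quad|\nabla^2h_j|\le C2^j,\quad\|h_j\|_2\le C2^{-j}\sqrt\xi,\quad\|\Delta h_j\|_2\le C2^j\sqrt\xi.$$
Thus $F$ has modulus of continuity $O(s\log(1/s))$, and its graph has dimension $d$.

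Integration by parts gives $|\langle\nabla h_i,\nabla h_j\rangle|\le C2^{-|i-j|}\xi$. So $F_t=\sum_{j\le t}h_j$ satisfies $\|\nabla F_t\|_2^2\le C(t+1)\xi$.

On a cube $Q$ of generation $j\le t$, both $F$ and $F_t$ are within $C\ell_Q$ of the affine Taylor polynomial of $F_j$ at $c_Q$. By the divergence theorem, the mean of $\nabla F_t$ on $Q$ is within $C$ of the gradient of that polynomial. So for a large constant $C_0$, the condition
$$\operatorname{osc}_QF>C_0\ell_Q\tag{16}$$
implies $\int_Q|\nabla F_t|^2\ge\ell_Q^d$. We take $12C_0$ to be a power of $2$.

Let $\mathcal S$ be the family of maximal cubes satisfying (16), called *stopping cubes*. Those of generation at most $t$ have total volume at most $C(t+1)\xi$. In particular they are uniformly small when $N$ is large. Summation by parts gives
$$\sum_{Q\in\mathcal S}\ell_Q^{d+\alpha}\le C\xi/\alpha\qquad(0<\alpha\le1).\tag{17}$$
Every cube $P$ not strictly contained in a stopping cube has $\operatorname{osc}_PF\le2C_0\ell_P$.

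### 5.2. The set

Let $G$ be the graph of $F$ over the points that belong, in every generation, to a cube not contained in a stopping cube. It is compact.

For $Q\in\mathcal S$, put $z_Q=(c_Q,F(c_Q))$ and $R=2C_0\ell_Q$. The graph over $Q$ lies in the *inner box* $z_Q+[-R,R]^{d+1}$. Choose $2(d+1)$ similarities $S_{Q,i}$ of ratio $6R$ that map $[0,1]^d\times\{0\}$ onto the sets
$$z_Q+\{w:\ w_l=\pm2R,\ |w_m|\le3R\text{ for }m\ne l\},\qquad 1\le l\le d+1.$$

The operator $\mathcal TX=G\cup\bigcup_{Q,i}S_{Q,i}(X)$ preserves compactness, since the copies accumulate only on $G$. For large $N$ it contracts the Hausdorff metric by a factor at most $1/2$. Let $K$ be its fixed point, which lies within distance $1$ of $[0,1]^d\times\{0\}$.

The set $K$ consists of countably many copies of $G$ and of points lying in infinitely many nested copies of $K$. By (17), the $(d+\alpha)$-th powers of the ratios sum to less than $1$ when $\alpha$ is a large multiple of $\xi$. Hence
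$$\dim_HK\le d+C\xi.\tag{18}$$

Say that $X$ *blocks* if it meets every path in $[0,1]^d\times\mathbb R$ from height at most $-1/6$ to height at least $1/6$. If $X$ blocks, the *cage* $\bigcup_iS_{Q,i}(X)$ meets every path from the inner box that leaves the *outer box* $z_Q+(-3R,3R)^{d+1}$. To see this, stop the path at its first exit and use the copy next to the exit face.

The graph of $F$ blocks, and its points lie in $G$ or in inner boxes. It follows that $\mathcal TX$ blocks whenever $X$ does. Iterating from the graph and passing to the limit, $K$ blocks.

### 5.3. Thickness and non-flatness

Call a cube $P$ *$\zeta$-bent*, where $\zeta\le1$, if $|F(u)-2F(\frac{u+v}2)+F(v)|\ge\zeta\ell_P$ for some $u,v\in P$.

Assign to each $z\in K$ a *chain* of successive dyadic cubes starting at $[0,1]^d$. If $z\in G$, take an infinite chain of non-stopping cubes containing $u(z)$. Otherwise $z\in S_{Q,i}(K)$ for some $Q$ and $i$, and we take the chain ending at $Q$.

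**Claim.** There is a constant $M$, a power of $2$, with the following property. If $P$ is in the chain of $z$ and $M\ell_P\le r\le2M\ell_P$, then:

- $B(z,r)$ is thick with $\eta=1/(10M)$;
- $\beta(z,r)\ge c\zeta$ if $P$ is $\zeta$-bent;
- $\beta(z,r)\ge c$ if $P\in\mathcal S$.

*Proof.* For large $M$, the ball $B(z,r)$ contains the graph over $P$ and the cages and outer boxes of all stopping cubes in $P$. So $X=K\cap B(z,r)$ meets every path from the graph over $P$ to the outside of the ball.

Suppose $X$ lies in a slab of half-width $h$ with unit normal $(\nu',\nu_0)\in\mathbb R^d\times\mathbb R$. Then so does the graph over $P$, since otherwise a ray from the graph would avoid $X$. If $P$ is $\zeta$-bent, it follows that
$$|\nu_0|\zeta\ell_P\le4h,\qquad|\nu'|\ell_P\le2h+2C_0|\nu_0|\ell_P.$$
Hence $h\ge c\zeta\ell_P$. If $P\in\mathcal S$, the slab contains the inner box of $P$ for the same reason, so $h\ge\ell_P$.

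Now suppose a map $g$ on $X$ violates thickness. Extend $u\circ g$ continuously to $\mathbb R^{d+1}$, keeping it within $\ell_P/5$ of $u$. Choose $v\notin u(g(X))$ within $\ell_P/5$ of $c_P$.

The set $X$ separates the top from the bottom of a tall box over $P$. On this box let $\sigma=\pm\operatorname{dist}(\cdot,X)$, with the minus sign on the complementary component containing the bottom. By the Poincaré–Miranda theorem, $(u\circ g-v,\sigma)$ has a zero. This contradicts the choice of $v$. ∎

Let $z\in K$ and $r\le2M$. Either the Claim applies to some cube in the chain of $z$, or $z\in S_{Q,i}(K)$ and $r<M\ell_Q$. In the second case apply $S_{Q,i}^{-1}$. The radius at least doubles and stays below $M$, so after finitely many steps the Claim applies. Thickness and lower bounds on $\beta$ pass from a copy of $K$ to $K$. In particular, all balls of radius at most $1$ are thick.

**Proof of (i).** Choose the signs generation by generation. At two opposite corners of $Q$ and its centre, $\psi_Q$ has second difference of size $2\varepsilon\ell_Q$. All other spikes of the same or later generations vanish at these points. So the sign of $\psi_Q$ can be chosen to make $Q$ $\varepsilon$-bent.

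Then $\beta\ge c\varepsilon$ at all points and all radii at most $1$. Now use (18), with $\varepsilon$ a suitable number comparable to $b$. ∎

**Proof of (ii).** Let $d=2$. For $1\le k\le N/2$, let $P(Q,k)$ be the dyadic square of side $s=2^{-k}\ell_Q$ with lower left corner $c_Q$. Parametrize its bottom edge by $[0,s]$. Along this edge,
$$\psi_Q(0)-\psi_Q(s/2)\ge\varepsilon\ell_Q/2,\qquad|\psi_Q(s/2)-\psi_Q(s)|\le\varepsilon\ell_Q/(N+1),$$
the second bound because the sum telescopes. So the second difference is at least $\varepsilon\ell_Q/4$.

All other spikes of the same or later generations vanish on this edge. Hence one choice of sign makes $P(Q,k)$ $(2^k\varepsilon/4)$-bent for at least $N/4$ values of $k$. Choose that sign, mark exactly $N/4$ such squares, and give each the weight $4^k\varepsilon^2$. No square is marked twice, since its lower left corner is the centre of at most one $Q$.

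Let $Y_j$ be the weighted sum of the indicators of the marked squares $P(Q,k)$ with $Q$ of generation $j$. Ignore the boundaries of squares. Then:

- $0\le Y_j\le2\varepsilon$;
- $Y_j$ has mean $m=N\varepsilon^2/4$ on every square of generation $j$;
- $Y_j$ is constant on squares of generation $j+N$.

So $Y_i$ and $Y_j$ are uncorrelated when $|i-j|\ge N$, and $\sum_{j<t}Y_j$ has variance at most $4N\varepsilon mt$. Put $t_i=2^i\lceil1/m\rceil$ for $i\ge0$. By Chebyshev's inequality, the squares of generation $t_i+N$ on which
$$\sum_{j<t_i}Y_j<mt_i/2\tag{19}$$
have total area at most $32N\varepsilon$, summed over all $i$.

Redefine $\mathcal S$ as the family of maximal squares satisfying (16) or (19). This adds at most $32N\varepsilon$ to (17). For large $N$, the estimate (18) and the Claim therefore remain valid.

Consider a chain down to generation $t$. None of its squares before the last satisfies (19). Using the largest $t_i$ with $t_i+N<t$, if there is one, we see that its marked squares have total weight at least $mt/6-1$. By the Claim, the sum of $\beta(z,M\ell_P)^2$ along the chain is at least $c(mt/6-1)$. If the chain ends at generation $t$ in a stopping square, the sum is also at least $c$, and hence at least $c'mt$.

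Follow a point $z\in K$ through the successive copies of $K$ containing it. The radii associated with their chains are dyadic. They cover all small dyadic scales, each at most twice, because consecutive chains overlap in a bounded number of scales and stopping squares are small.

Summing over the completed chains and the last partial chain gives $M_2(z)\ge cN\varepsilon^2$. For $b^2\asymp N\varepsilon^2$ we have $N\asymp\log(2/b)$, so $\xi\asymp b^2/N^2\asymp\omega(b)$. The estimate (18) completes the proof. ∎

## References

[A] J. Azzam, *Hausdorff dimension of wiggly metric spaces*, Ark. Mat. 53 (2015), 1–36.

[BJ] C. J. Bishop and P. W. Jones, *Wiggly sets and limit sets*, Ark. Mat. 35 (1997), 201–224.

[BP] C. J. Bishop and Y. Peres, *Fractals in Probability and Analysis*, Cambridge University Press, 2017.

[DV] D. Dąbrowski and M. Villa, *Analytic capacity and dimension of sets with plenty of big projections*, arXiv:2204.05804.

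[D] G. David, *Hausdorff dimension of uniformly non flat sets with topology*, Publ. Mat. 48 (2004), 187–225.

[F] K. Falconer, *Techniques in Fractal Geometry*, Wiley, 1997.

[GJM] J. Graczyk, P. W. Jones and N. Mihalache, *Metric properties of mean wiggly continua*, arXiv:1203.6501.

[M] P. Mattila, *Geometry of Sets and Measures in Euclidean Spaces*, Cambridge University Press, 1995.

[O] T. Orponen, *An integralgeometric approach to Dorronsoro estimates*, Int. Math. Res. Not. (2021).

[V] M. Villa, *Higher dimensional Jordan curves*, arXiv:1908.10289.
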